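# Model selection under moment conditions: optimal thresholds and the price of heavy tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** For noise with $p$ finite moments, the oracle inequalities of Baraud and Gendre require a polynomial bound on the number of models of each dimension, and $p>6$ for a full nested family. We replace this bound by two conditions, one on the spaces that the models span and one on the logarithm of their width. These conditions allow stretched-exponential collections, and lower bounds for all estimators show that neither can be improved in general. For nested models the threshold is exactly $p=4$, and a regret proportional to the kurtosis is attainable with leading constant one. We also determine the minimax regret for aggregating $M$ least-squares estimators in $\mathbb R^n$, up to constants, for all $p>2$ and $2\le M\le 2^n$.

## 1. Setting and previous results

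We observe
$$Y=s+\eta,\qquad \eta=P\varepsilon .$$
The vector $s\in\mathbb R^n$ is unknown, and the matrix $P$ is known, with operator norm $\|P\|\le1$. The $\varepsilon_i$ are i.i.d., centred and of variance one, with $\mathbb E|\varepsilon_1|^p\le\tau$ for some $p>2$. This is Gendre's model $Y=s+\sigma P_n\varepsilon$ [G], with his losses and penalties measured in units of $\sigma^2\|P_n\|^2/n$.

For a subspace $S$ with orthogonal projection $\pi_S$, put $t(S)=\|\pi_SP\|_F^2\le\dim S$. Given countably many subspaces $S_m$, called models, write
$$\pi_m=\pi_{S_m},\quad s_m=\pi_ms,\quad \hat s_m=\pi_mY,\quad t_m=t(S_m),$$
$$\mathcal R_m=\mathbb E\|\hat s_m-s\|^2=\|s-s_m\|^2+t_m .$$

Fix $\theta>0$ and a penalty with $\operatorname{pen}(m)\ge(1+\theta)t_m$. The penalized estimator is $\tilde s=\hat s_{\hat m}$, where $\hat m$ is a measurable minimizer, assumed to exist, of $\|Y-\hat s_m\|^2+\operatorname{pen}(m)$. Put
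$$r_m=\|s-s_m\|^2+\operatorname{pen}(m),\qquad r_*=\inf_m r_m .$$

**Selection.** Gendre [G, Theorem 2.2] extended Baraud's result [Ba] for $P=I$. He proved that if $\operatorname{pen}(m)\ge(1+\theta+L_m)t_m$ with $L_m>0$, and $p>2q+2$, then
$$(\mathbb E\|\tilde s-s\|^{2q})^{1/q}\le C\big(r_*+(\tau\Sigma_G)^{1/q}\big),\tag{1}$$
$$\Sigma_G=N_0+\sum_{S_m\ne\{0\}}\Big(1+\frac{t_m}{\|\pi_mP\|^2}\Big)(L_mt_m)^{q-p/2}.$$
Here $N_d$ is the number of models of dimension $d$. The resulting oracle inequality [G, Corollary 2.2] assumes $p>6$, $t_m\ge c\dim S_m$, and $N_d\lesssim(1+d)^{p/2-3-\omega}$ for some $\omega>0$. For Gaussian noise the remainder is $C\sum_me^{-cL_mt_m}$ [G, Theorem 2.1].

**Aggregation.** The regret of an estimator is its quadratic risk minus $\min_m\mathcal R_m$.

- For Gaussian or sub-Gaussian noise, the optimal regret for $M$ models is of order $\log M$ [LB, Be1]. Dalalyan and Salmon [DS] treat Gaussian noise with general covariance, and Peng [P2] treats convex aggregation under sub-Gaussian noise.
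- For white Gaussian noise, Bellec and Yang [BY] obtain regret $C(1+\log W)$ for a union of $W$ ordered families of smoothers.
- Under four moments and $P=I$, Peng [P1] obtains leading constant $1+o(1)$ and a remainder of order $M^2$, against the stronger benchmark of the best convex combination.
- Under polynomial tails of order $p$, Comminges, Collier, Ndaoud and Tsybakov [CCNT] found the minimax rate $k(n/k)^{2/p}$ for estimating a $k$-sparse vector.

To my knowledge, neither the optimal moment thresholds nor the minimax regret under $p$ moments was known.

## 2. Results

### 2.1 A stronger theorem for the same estimator

A *chain* is a family of subspaces totally ordered by inclusion. For the models with $\operatorname{pen}(m)\le D$, define two quantities:

- $W(D)$ is the least number of chains that cover these models.
- $T(D)$ is the infimum of $\sum_l(1+t(\Gamma_l))$ over families of subspaces $\Gamma_l$ such that each of these models lies in some $\Gamma_l$.

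In particular,
$$T(D)\le\min\Big\{1+t\Big(\sum_{\operatorname{pen}(m)\le D}S_m\Big),\ \ (1+D)W(D),\ \sum_{\operatorname{pen}(m)\le D}(1+t_m)\Big\}.$$

For $T\ge0$ and $x>0$ let
$$\Psi_p(T,x)=\min_{y\ge e}\Big\{\frac{xy}{\log y}+Ty^{1-p/2}\Big\}\ \asymp_p\ x+T^{2/p}\Big(\frac{x}{\log(e+T/x)}\Big)^{1-2/p}.\tag{2}$$
The equivalence is clear if $T\le x$. If $u=T/x>1$, the increasing and the decreasing term in the minimum have the same order at $y=e(u\log(e+u))^{2/p}$, which gives the equivalence.

**Theorem 1.** Let $0<q<p/2$. There are $c_0,C>0$, depending only on $p,q,\theta,\tau$, with the following property. Let $A>0$ and $D_0\ge1$. Suppose that
$$T(D)\le AD^{p/2-q},\tag{S}$$
$$\Psi_p\big(T(D),\log 2W(D)\big)\le c_0D\tag{E}$$
for every $D\ge D_0$ at which some model has $\operatorname{pen}(m)\le D$. Then, for every $s$,
$$(\mathbb E\|\tilde s-s\|^{2q})^{1/q}\le C\,(r_*+D_0+A^{1/q}).$$
If the noise is sub-Gaussian, then, without (S) or (E),
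$$\mathbb E\|\tilde s-s\|^2\le C\Big(r_*+\int_0^\infty W(D)e^{-cD}\,dD\Big),$$
where $c,C$ depend only on $\theta$ and the noise law.

**Theorem 1 contains both main theorems of [G], up to the constants and their dependence on $\tau$.** In the Gaussian case, the integral is at most $c^{-1}\sum_me^{-c\operatorname{pen}(m)}$. To recover (1), let
$$\Sigma=\sum_m(1+t_m)(1\vee\operatorname{pen}(m))^{q-p/2}\le\Sigma_G .$$
For $D\ge1$, both $W(D)$ and $T(D)$ are at most $\bar T=\Sigma D^{p/2-q}$. Taking $y=e\bar T^{2/p}$ in (2) gives
$$\Psi_p(\bar T,\log2\bar T)\le C_p\bar T^{2/p}\qquad(\bar T\ge1).\tag{3}$$
So (S) and (E) hold with $A=\Sigma$ and $D_0=1+C\Sigma^{1/q}$. The additive $1$ is absorbed, because $r_*<1$ implies $\Sigma\ge1$.

By (2), condition (E) follows from (S) for large $D$ whenever $W$ grows polynomially. This gives the following new cases.

1. **Any nested collection, with any $P$.** The condition $p\ge2q+2$ suffices. The quadratic risk therefore needs only $p=4$, and no lower bound on $t_m/\dim S_m$. In particular, $p=4$ can replace $p>6$ in the oracle inequality behind the additive-model rates of [G, Proposition 5.1]. (Thinning the chain lets one use (1) for $p>4$, but that changes the estimator and misses the endpoint.)
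2. **The endpoint of the counting condition.** Corollary 2.2 of [G] holds with $\omega=0$, with different constants.
3. **Polynomial collections of any degree.** For $q=1$ it suffices that the models with penalty at most $D$ span a space of dimension $O(D^{p/2-1})$.

Theorem 4(b) below gives stretched-exponential examples.

### 2.2 Leading constant one

Now let the collection be finite, and choose weights $w_m\ge0$. The $Q$-aggregate [DRZ, Be1] is $\hat s^Q=\sum_m\hat\mu_m\hat s_m$, where $\hat\mu$ minimizes
$$\tfrac12\Big\|Y-\sum_m\mu_m\hat s_m\Big\|^2+\sum_m\mu_m\Big(\tfrac12\|Y-\hat s_m\|^2+2t_m+w_m\Big)\tag{4}$$
over probability vectors $\mu$.

**Theorem 2.**

(a) Let $T^\circ(D)=t(\sum_{w_m\le D}S_m)$ and $N(D)=\#\{m:w_m\le D\}$. Let $D_0\ge1$, and suppose that (S) and (E) hold with $q=1$ and $(T^\circ,N)$ in place of $(T,W)$, for all $D\ge D_0\vee\min_mw_m$. Then
$$\mathbb E\|\hat s^Q-s\|^2\le\min_m\{\mathcal R_m+2w_m\}+C(D_0+A).$$
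Here $c_0$ and $C$ depend only on $p,\tau$.

(b) Let $p\ge4$ and $w\equiv0$. If the collection is a union of $W$ chains, then
$$\mathbb E\|\hat s^Q-s\|^2\le\min_m\mathcal R_m+C_p\,\tau\,W^{2/(p-2)}.$$
In particular, for nested models and any $P$, the regret is at most an absolute constant times $\mathbb E\varepsilon_1^4$.

### 2.3 Optimality

In this subsection $P=I$, and $e_1,\dots,e_n$ is the canonical basis. Let $\mathcal P_p$ be the set of centred laws with variance one and $p$-th absolute moment at most $2^p$. For $K\ge1$, call an estimator $\hat s$ a *$(K,R)$-oracle* if
$$\mathbb E\|\hat s-s\|^2\le K\min_m\mathcal R_m+R\quad\text{for all }s\in\mathbb R^n .$$
Let $\Delta_p(n,M)$ be the infimum of those $R$ for which every collection of at most $M$ models admits a $(1,R)$-oracle valid for all laws in $\mathcal P_p$.

**Theorem 3.** For $p>2$ and $2\le M\le2^n$,
$$\Delta_p(n,M)\asymp_p\begin{cases}M^{2/(p-2)},& M\le n^{1-2/p},\ p\ge4,\\[2pt] n\,(M/n)^{p/2-1},& M\le n^{1-2/p},\ p<4,\\[2pt] n^{2/p}\Big(\dfrac{\log M}{\log(e+n/\log M)}\Big)^{1-2/p},& M> n^{1-2/p}.\end{cases}$$
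The upper bounds hold for every $\|P\|\le1$. They are attained by $\hat s^Q$ with $w\equiv0$, which does not depend on $p$.

**Theorem 4.**

(a) Let $S_d=\operatorname{span}(e_1,\dots,e_d)$ for $0\le d\le n$. Fix any unit-variance noise law with an even density that is nonincreasing on $(0,\infty)$. Suppose that, for fixed $K,R$, a $(K,R)$-oracle exists for every $n$; it may depend on the law. Then $\mathbb E\varepsilon_1^4\le CK(R+1)$, with $C$ absolute.

(b) Fix $a\ge1$ and $0\le\nu<1$. Consider the coordinate subspaces indexed by
$$\{1,\dots,d\}\cup J,\qquad 0\le d\le n,\quad J\subset\{1,\dots,n\wedge\lfloor d^a\rfloor\},\quad |J|\le d^\nu .$$
There are $(K,R)$-oracles over $\mathcal P_p$, with $K,R$ independent of $n$, if and only if
$$p\ge\max\Big\{2a+2,\ \frac{2(a-\nu)}{1-\nu}\Big\}.$$
In that case $\tilde s$, with penalty a large constant times $d$, is such an oracle.

By Theorems 2(b) and 4(a), one plus the best regret achievable uniformly in $n$ for these nested models is of order $\mathbb E\varepsilon_1^4$, for each law as in (a).

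The two thresholds in (b) come from (S) and (E) respectively, so both conditions are sharp. For comparison, take $a>1$ and penalties of order $d$. Then (1) gives a bounded remainder only for $p>2a+6$ when $\nu=0$, and for no $p$ when $\nu>0$.

The noise level is assumed known throughout, as in the main theorems of [G]. The lower bounds concern the quadratic risk.

## 3. Splitting the noise

The constants $c,C$ may change from line to line. Put
$$\alpha=\tfrac p2-1,\qquad L(b)=\mathbb E[\varepsilon_1^2;\varepsilon_1^2>b]\le\tau b^{-\alpha},$$
$$\phi(y)=\min(y,y^p),\qquad \mathcal D(z)=\{z,2z,4z,\dots\}.$$
Note that $\tau\ge1$, that $\phi(y)\le y^{p/2}$, and that $\phi(hy)\le h\phi(y)$ for $0\le h\le1$. Since $y^{-p/2}\phi(y)=\min(y^{-\alpha},y^{p/2})$, summing two geometric series gives, for every $z>0$,
$$\sum_{D\in\mathcal D(z)}D^{p/2}\,\mathbb E\phi(\varepsilon_1^2/D)\le C_p\tau .\tag{5}$$

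For $b\in(0,\infty]$ write $\varepsilon=\xi+\zeta$, where $\xi_i$ is the centred version of $\varepsilon_i1\{\varepsilon_i^2\le b\}$. Then $v:=\mathbb E\xi_1^2\in[1-2L(b),1]$ and $\mathbb E\zeta_1^2\le L(b)$. Call $(\beta,b)$ *admissible* if
$$\beta\ge1\qquad\text{and}\qquad\mathbb E\big[\varepsilon_1^2e^{\varepsilon_1^2/\beta};\varepsilon_1^2\le b\big]\le3 .$$

The first lemma is a form of Bellec's variance-sensitive Hanson–Wright inequality [Be2]. We include a proof, since the linear dependence on $\beta$ is essential.

**Lemma 1.** Let $(\beta,b)$ be admissible, let $G$ be symmetric with $\|G\|\le3$, and let $X=\xi^TG\xi-v\operatorname{tr}G+g^T\xi$. Then, with absolute constants,
$$\log\mathbb Ee^{\lambda X}\le C\beta\lambda^2(\|G\|_F^2+\|g\|^2)\qquad\text{for }|\lambda|\le c/\beta .$$

*Proof.* Let $x=\varepsilon_11\{\varepsilon_1^2\le b\}$. We have $\xi_1^2\le2x^2+2$. The inequality $e^y\le1+ye^y$ gives $\mathbb Ee^{x^2/\beta}\le4$. Hence $\mathbb E[\xi_1^2e^{\xi_1^2/(2\beta)}]\le14e$.

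It follows that $\xi_1$ is sub-Gaussian with norm at most $C\sqrt\beta$, and that $\mathbb E[\xi_1^4e^{\xi_1^2/(4\beta)}]\le C\beta$. Using $e^y\le1+y+y^2e^{|y|}/2$ for the second bound below, we get
$$\mathbb Ee^{u\xi_1}\le e^{C\beta u^2}\ \ (u\in\mathbb R),\qquad\mathbb Ee^{u(\xi_1^2-v)}\le e^{C\beta u^2}\ \ \Big(|u|\le\frac1{4\beta}\Big).\tag{6}$$
These bounds handle the linear and diagonal parts of $X$.

For symmetric $B$, let $O(B)=\sum_{i\ne j}B_{ij}\xi_i\xi_j$. The decoupling inequality [V, §6.1] states that $\mathbb Ee^{uO(B)}\le\mathbb Ee^{4u\xi^TB\xi'}$, where $\xi'$ is an independent copy of $\xi$. By (6),
$$\mathbb Ee^{uO(B)}\le\mathbb Ee^{C\beta u^2\|B\xi\|^2}.\tag{7}$$
Put $H=\|G\xi\|^2$ and take $0\le\kappa\le c/\beta$, so that $\mathbb Ee^{\kappa H}<\infty$. By Cauchy–Schwarz, (6) and (7),
$$(\mathbb Ee^{\kappa H})^2\le\mathbb Ee^{2\kappa\sum_i(G^2)_{ii}\xi_i^2}\ \mathbb Ee^{2\kappa O(G^2)}\le e^{C\kappa\|G\|_F^2}\,\mathbb Ee^{C\beta\kappa^2H}\le e^{C\kappa\|G\|_F^2}\,\mathbb Ee^{\kappa H}.$$
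Thus $\mathbb Ee^{\kappa H}\le e^{C\kappa\|G\|_F^2}$. Inserting this in (7), with $B=G$ and $\kappa=C\beta\lambda^2$, handles the off-diagonal part. Hölder's inequality combines the three parts. ∎

**Lemma 2.** Let $\|Q\|\le1$, $0<\delta\le1$ and $\|Q\|_F^2L(b)\le\delta^2D/16$. Then
$$\mathbb P(\|Q\zeta\|>\delta\sqrt D)\le e^{-\delta^2D/48}+C_{p,\delta}\|Q\|_F^2\,\mathbb E\phi(\varepsilon_1^2/D).$$

*Proof.* We use the Fuk–Nagaev inequality of Einmahl and Li [EL, §3]. For independent centred random vectors $Z_i$, $r>2$ and $u>0$, it states that
$$\mathbb P\Big(\Big\|\sum Z_i\Big\|\ge2\mathbb E\Big\|\sum Z_i\Big\|+u\Big)\le e^{-u^2/(3\Lambda)}+C_ru^{-r}\sum\mathbb E\|Z_i\|^r,$$
where $\Lambda=\sup_{\|f\|\le1}\sum\mathbb E\langle f,Z_i\rangle^2$.

Write $\zeta=\zeta'+\zeta''$, where $\zeta_i'$ and $\zeta_i''$ are the centred versions of $\varepsilon_i1\{b<\varepsilon_i^2\le D\}$ and $\varepsilon_i1\{\varepsilon_i^2>b\vee D\}$. Take $u=\delta\sqrt D/4$, $r=2p$ and $Z_i=\zeta_i'Qe_i$. Then $\mathbb E\|Q\zeta'\|\le u$, $\Lambda\le1$ and $\sum_i\|Qe_i\|^{2p}\le\|Q\|_F^2$. Hence
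$$\mathbb P(\|Q\zeta'\|\ge3u)\le e^{-u^2/3}+C\|Q\|_F^2\,\mathbb E[(\varepsilon_1^2/D)^p;\varepsilon_1^2\le D].$$
Chebyshev's inequality gives $\mathbb P(\|Q\zeta''\|>u)\le\|Q\|_F^2L(D)/u^2$. Add the two bounds. ∎

**Lemma 3.**

(i) For every $y\ge e$ there is an admissible pair with $\beta\le C_{p,\tau}\,y/\log y$ and $L(b)\le y^{-\alpha}/4$.

(ii) Fix $c_1>0$ and $z\ge1$. Suppose that functions $T\ge0$ and $W\ge1$ satisfy (S) and (E) on $\mathcal D(z)$, with $c_0=c_0(c_1,p,\tau)$ small enough. Then there are admissible pairs $(\beta_D,b_D)$ such that $L(b_D)\le1/4$, $T(D)L(b_D)\le c_1D$, and
$$\sum_{D\in\mathcal D(z)}D^q\Big\{W(D)e^{-c_1D/\beta_D}+T(D)\,\mathbb E\phi(\varepsilon_1^2/D)\Big\}\le C(1+A).$$

*Proof.* (i) Put
$$\kappa=\max\{2/\alpha,(4\tau)^{1/\alpha}\},\qquad b=(4\tau)^{1/\alpha}y,\qquad\beta=\kappa b/\log b\ge\kappa\sqrt b .$$
The stated bounds on $\beta$ and $L(b)$ hold. The pair is admissible because
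$$\mathbb E[\varepsilon_1^2e^{\varepsilon_1^2/\beta};\varepsilon_1^2\le b]\le e+e^{b/\beta}L(\beta)\le e+\tau\kappa^{-\alpha}b^{1/\kappa-\alpha/2}\le e+\tfrac14<3 .$$

(ii) Apply (i) with $y_D=\max\{e,(T(D)/(c_1D))^{1/\alpha}\}$. This gives both bounds on $L(b_D)$.

If $c_0\le c_1$, the minimizing $y$ in (E) satisfies $T(D)y^{-\alpha}\le c_1D$, so $y\ge y_D$. Since $y/\log y$ increases on $[e,\infty)$,
$$\beta_D\log2W(D)\le Cc_0D\le c_1D/2$$
for $c_0$ small. Also (S) gives $D/y_D\ge c\min\{D,(D^q/A)^{1/\alpha}\}$. Therefore
$$W(D)e^{-c_1D/\beta_D}\le e^{-c_1D/(2\beta_D)}\le e^{-cD}+e^{-c(D^q/A)^{1/\alpha}}.$$
After multiplication by $D^q$, the dyadic sum of the right side is at most $C(1+A)$. The remaining sum is at most $CA\tau$ by (S) and (5). ∎

## 4. Proof of Theorem 1

Let $\gamma=\theta/(1+\theta)$, so that $r_m-t_m\ge\gamma r_m$. Fix a model $k$. For $D>0$ with $D\ge r_k$, let $\Omega_D$ be the event that every $m$ with $r_m\le D$ satisfies
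$$\|\pi_m\eta\|^2\le t_m+\gamma D/8\qquad\text{and}\qquad2\langle s_m-s_k,\eta\rangle\le\gamma D/8 .$$

**Step 1: reduction to these events.** The definition of $\hat m$ gives
$$r_{\hat m}\le r_k+2\langle s_{\hat m}-s_k,\eta\rangle+\|\pi_{\hat m}\eta\|^2 .$$
Take $z>0$ with $z\ge2r_k/\gamma$, and suppose that $\Omega_D$ holds for all $D\in\mathcal D(z)$.

If $r_{\hat m}>z$, then $D/2<r_{\hat m}\le D$ for some $D\in\mathcal D(2z)$. This gives $\gamma D/2<r_k+\gamma D/4$, which contradicts $D\ge2z$. Hence $r_{\hat m}\le z$, and
$$\|\tilde s-s\|^2=\|s-s_{\hat m}\|^2+\|\pi_{\hat m}\eta\|^2\le2z .$$
If some of the events fail, apply this argument with $z$ replaced by twice the largest failing level. We obtain
$$\|\tilde s-s\|^{2q}\le(2z)^q+\sum_{D\in\mathcal D(z)}(4D)^q\,1_{\Omega_D^c},\tag{8}$$
which is trivially true if infinitely many events fail.

**Step 2: the probability of $\Omega_D$.** We show that there is $c_1=c_1(\theta)>0$ such that, for every admissible pair with $T(D)L(b)\le c_1D$,
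$$\mathbb P(\Omega_D^c)\le C\Big\{W(D)e^{-c_1D/\beta}+T(D)\,\mathbb E\phi(\varepsilon_1^2/D)\Big\}.\tag{9}$$
We may assume $W(D)<\infty$. Put $\delta=\gamma/120$.

Cover the models with $r_m\le D$ by $W(D)$ chains. Split each chain into at most $1+\delta^{-2}$ blocks according to the value of $\lfloor t_m/(\delta^2D)\rfloor$. For a block with smallest model $S_a$ and largest model $S_{a'}$, the projection $\Pi=\pi_{a'}-\pi_a$ satisfies $\|\Pi P\|_F^2\le\delta^2D$. For each block we require
$$\|\pi_aP\xi\|^2\le t_a+\delta^2D,\qquad\|\Pi P\xi\|^2\le2\delta^2D,\qquad\langle s_a-s_k,P\xi\rangle\le\delta D.\tag{10}$$
In each case Lemma 1 applies with $\|G\|_F^2+\|g\|^2\le4D$. By Chernoff's bound, each requirement fails with probability at most $e^{-c\delta^4D/\beta}$.

Next choose subspaces $\Gamma_l$ as in the definition of $T(D)$, with $\sum_l(1+t(\Gamma_l))\le2T(D)$. We need keep at most $W(D)$ of them, one containing the largest model of each chain. Put $\Gamma_l'=\Gamma_l+\mathbb Rs_k$, so that $t(\Gamma_l')\le1+t(\Gamma_l)$. We require
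$$\|\pi_{\Gamma_l'}P\zeta\|\le\delta\sqrt D\quad\text{for all }l.\tag{11}$$
Lemma 2 applies to each $l$ if $c_1\le\delta^2/32$. So, for $c_1$ small, the probability that (10) or (11) fails is bounded by the right side of (9).

Suppose now that (10) and (11) hold, and let $m$ belong to a block as above. By orthogonality, $\|\pi_mP\xi\|^2\le t_m+3\delta^2D$. Therefore
$$\|\pi_m\eta\|^2\le(\sqrt{t_m}+3\delta\sqrt D)^2\le t_m+15\delta D .$$
The vector $s_m-s_a$ lies in the range of $\Pi$ and has norm at most $\sqrt D$. The vector $s_m-s_k$ lies in some $\Gamma_l'$ and has norm at most $2\sqrt D$. Hence
$$\langle s_m-s_k,\eta\rangle=\langle s_a-s_k,P\xi\rangle+\langle s_m-s_a,P\xi\rangle+\langle s_m-s_k,P\zeta\rangle\le5\delta D .$$
So $\Omega_D$ holds, which proves (9).

**Step 3: conclusion.** Choose $k$ with $r_k\le r_*+1$, and take $z=D_0\vee(2r_k/\gamma)$. Then (8), (9) and Lemma 3(ii) give
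$$\mathbb E\|\tilde s-s\|^{2q}\le(2z)^q+C(1+A),$$
which proves the first assertion.

For sub-Gaussian noise, some pair $(\beta,\infty)$ is admissible. Then $\zeta=0$, and the last term of (9) is absent. Since $W$ is nondecreasing,
$$\sum_{D\in\mathcal D(z)}DW(D)e^{-cD}\le\int_0^\infty W(D)e^{-cD/2}\,dD .$$
Use (8) with $q=1$ and let $z\downarrow2r_*/\gamma$. ∎

## 5. Proof of Theorem 2

Fix a model $k$ and put
$$U_m=(\pi_m-\pi_k)P,\qquad u_m=s_m-s_k,\qquad V_m=\|U_m\|_F^2+\|u_m\|^2=\mathbb E\|\hat s_m-\hat s_k\|^2,$$
$$Z_m=2\langle\eta,\hat s_m-\hat s_k\rangle-2(t_m-t_k)-\tfrac12\|\hat s_m-\hat s_k\|^2 .$$
The derivative of (4) at $\hat\mu$ towards the vertex $k$ is nonnegative. After expanding the squares, this reads
$$\|Y-\hat s^Q\|^2\le\|Y-\hat s_k\|^2+2t_k+w_k-\sum_m\hat\mu_m\Big(2t_m+w_m+\tfrac12\|\hat s_m-\hat s_k\|^2\Big).$$
Substituting $Y=s+\eta$ gives the basic inequality of [Be1]:
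$$\|\hat s^Q-s\|^2\le\|\hat s_k-s\|^2+w_k+\max_m(Z_m-w_m).\tag{12}$$

### Part (a)

Take $b$ with $L(b)\le1/4$, so that $v\ge1/2$. Let $\Gamma$ be a subspace containing $S_m$ and $S_k$. Write $x=P\xi$, $y=P\zeta$ and $B=\pi_m-\pi_k$. Then $\|B\|\le1$ and $B=\pi_\Gamma B\pi_\Gamma$. We have
$$4\langle y,Bx\rangle+2\langle y,u_m\rangle+2\langle y,By\rangle\le\tfrac18(\|Bx\|^2+\|u_m\|^2)+42\|\pi_\Gamma y\|^2,$$
$$-\tfrac12\|Bx+u_m+By\|^2\le-\tfrac14\|Bx+u_m\|^2+\tfrac12\|\pi_\Gamma y\|^2 .$$
Consequently $Z_m\le F_m-2(t_m-t_k)+43\|\pi_\Gamma y\|^2$, where
$$F_m=2\langle x,Bx+u_m\rangle-\tfrac14\|Bx+u_m\|^2+\tfrac18(\|Bx\|^2+\|u_m\|^2).$$
Its mean is
$$\mathbb EF_m=2v(t_m-t_k)-\tfrac18(v\|U_m\|_F^2+\|u_m\|^2).$$
With $X_m'=F_m-\mathbb EF_m$, we get
$$Z_m\le\big(X_m'-V_m/16\big)+43\|\pi_\Gamma P\zeta\|^2+4t(\Gamma)L(b).\tag{13}$$

The variable $X_m'$ has the form in Lemma 1, with
$$G=2P^TU_m-\tfrac18U_m^TU_m,\qquad g=2P^Tu_m-\tfrac12U_m^Tu_m .$$
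Here $\|G\|\le3$ and $\|G\|_F^2+\|g\|^2\le9V_m$. So, if $(\beta,b)$ is admissible and $c$ is small enough,
$$\mathbb E\exp\big\{(c/\beta)(X_m'-V_m/16)\big\}\le1.\tag{14}$$

Let $z=w_k\vee D_0$. For $D\in\mathcal D(z)$, let $\Omega_D'=\{\max_{w_m\le D}Z_m\le D/2\}$. Considering the largest failing level, as in (8), gives
$$\max_m(Z_m-w_m)\le z/2+\sum_{D\in\mathcal D(z)}D\,1_{(\Omega_D')^c}.$$
Apply (13) with $\Gamma=\sum_{w_m\le D}S_m$, and require each of its three terms to be at most $D/6$. By (14) and Lemma 2, the bound (9) holds for $\Omega_D'$, with $(T^\circ,N)$ in place of $(T,W)$ and an absolute $c_1$. Lemma 3(ii) and (12) complete the proof. ∎

### Part (b)

**Lemma 4.** Let $p\ge4$ and $\delta>0$. Let $X=\varepsilon^TG\varepsilon-\operatorname{tr}G+g^T\varepsilon$, where $G$ is symmetric, $\|G\|\le1$ and $\|G\|_F^2+\|g\|^2\le D$. Then
$$\mathbb E(X-\delta D)_+\le C_{p,\delta}\big(\tau^2D^{-\alpha}+\tau D^{1-\alpha}\big).$$
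If also $\sum_i|G_{ii}|\le D$, the term $\tau D^{1-\alpha}$ can be replaced by $D^2\,\mathbb E\phi(\varepsilon_1^2/D)$.

*Proof.* Put $J=\sum_i\mathbb E\phi(|G_{ii}|\varepsilon_1^2/D)$. Let $X_2$ be the centred version of $\sum_iG_{ii}\varepsilon_i^21\{|G_{ii}|\varepsilon_i^2>D\}$, and let $X_1=X-X_2$. Then $\mathbb E|X_2|\le2DJ$.

Burkholder's inequality gives $\|\sum d_i\|_p^2\le C_p\sum\|d_i\|_p^2$ for martingale differences $d_i$. Apply it once to the linear part of $X$ and twice to the off-diagonal part. Both have $p$-th absolute moment at most $C\tau^2D^{p/2}$.

By Rosenthal's inequality, the truncated diagonal part has $p$-th absolute moment at most $C\{(D\,\mathbb E\varepsilon_1^4)^{p/2}+D^pJ\}$. Also $(\mathbb E\varepsilon_1^4)^{p/2}\le\tau^2$. Since $(X_1-\delta D)_+\le|X_1|^p/(\delta D)^{p-1}$, we obtain
$$\mathbb E(X-\delta D)_+\le C(\tau^2D^{-\alpha}+DJ).$$
Finally, $J\le\tau D^{-p/2}\sum_i|G_{ii}|^{p/2}\le\tau D^{-\alpha}$, and also $J\le\sum_i|G_{ii}|\,\mathbb E\phi(\varepsilon_1^2/D)$. ∎

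Write $Z_m=X_m-V_m/2$. Then $X_m$ is a centred quadratic polynomial in $\varepsilon$, with
$$G_m=2P^TU_m-\tfrac12U_m^TU_m,\qquad g_m=2P^Tu_m-U_m^Tu_m .$$
These satisfy $\|G_m\|\le3$ and $\|G_m\|_F^2+\|g_m\|^2\le9V_m$.

Put $R=\tau W^{1/\alpha}$. Fix one chain, and let $o$ minimize $V_m$ on it. As in [BY], we slice the chain by distance to $k$, into the shells
$$\{m:D/2\le V_m+R<D\},\qquad D\in\mathcal D(2R).$$

Let $H=2\eta+\hat s_k$. Suppose $S_a\subset S_m\subset S_{a'}$, and put $\Pi=\pi_{a'}-\pi_a$. The vector $h=\hat s_m-\hat s_a$ lies in the range of $\Pi$, so it is orthogonal to $\hat s_a$. Therefore
$$Z_m-Z_a=\langle H,h\rangle-\tfrac12\|h\|^2-2(t_m-t_a)\le F:=\tfrac12\|\Pi H\|^2.\tag{15}$$

If $a$ and $a'$ lie in the shell $D$, then $\|\Pi P\|_F=\|U_{a'}-U_a\|_F\le2\sqrt D$. Also $\Pi H=2\Pi\eta+\Pi(\hat s_k-\hat s_a)$. Hence
$$\mathbb E\|\pi_{a'}H\|^2-\mathbb E\|\pi_aH\|^2=\mathbb E\|\Pi H\|^2\le25D .$$
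We can therefore cut the shell into at most $201$ blocks whose endpoints $a,a'$ satisfy $\mathbb EF\le D/16$.

We have $(V_a+R)/2\ge(V_o+R)/4+D/8$. So, for $m$ in such a block, (15) gives
$$Z_m-\frac R2\le\Big(X_o-\frac{V_o+R}4\Big)_++\Big(X_a-X_o+F-\mathbb EF-\frac D{16}\Big)_+.\tag{16}$$
After division by an absolute constant, Lemma 4 applies to the first term with $V_o+R$ in place of $D$. Since $\alpha\ge1$, this term has expectation at most $C(\tau^2R^{-\alpha}+\tau R^{1-\alpha})$. It is the same term for the whole chain.

The centred polynomial $X_a-X_o+F-\mathbb EF$ has $\|G\|\le C$ and $\|G\|_F^2+\|g\|^2\le CD$. Its matrix is
$$G=2P^T(\pi_a-\pi_o)P-\tfrac12U_a^TU_a+\tfrac12U_o^TU_o+\tfrac12Q^TQ,\qquad Q=\Pi(2I+\pi_k)P .$$
Each summand is semidefinite, with trace at most $CD$ in absolute value. For the first summand, this holds because $S_a$ and $S_o$ are nested, so that $|t_a-t_o|=\|U_a-U_o\|_F^2\le4D$. Hence $\sum_i|G_{ii}|\le CD$.

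The second form of Lemma 4 now applies, again after division by a constant. Summed over all blocks of the chain, the second terms of (16) have expectation at most
$$C\sum_{D\in\mathcal D(2R)}\big\{\tau^2D^{-\alpha}+D^2\,\mathbb E\phi(\varepsilon_1^2/D)\big\}\le C(\tau^2R^{-\alpha}+\tau R^{1-\alpha}),$$
by (5). Summing over the $W$ chains, and using $\alpha\ge1$ and $\tau\ge1$, we get
$$\mathbb E\max_mZ_m\le R/2+CW(\tau^2R^{-\alpha}+\tau R^{1-\alpha})\le C_pR .$$
Conclude by (12). ∎

## 6. Two lower bounds

In this section $P=I$. The first lemma concerns a single large error.

**Lemma 5.** Suppose that the collection contains $\{0\}$. Let $d_i$ be the least dimension of a model containing $e_i$, with $d_i=\infty$ if there is none. If the noise has an even density $f$ that is nonincreasing on $(0,\infty)$, then every $(K,R)$-oracle satisfies
$$R\ge c\sum_iL\big(32(Kd_i+R+1)\big),\tag{17}$$
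with $c$ absolute. Consequently, every $(K,R)$-oracle over $\mathcal P_p$ satisfies, for all $d\ge0$,
$$\#\{i:d_i\le d\}\le C_pR\,(Kd+R+1)^{p/2-1}.\tag{18}$$

Inequality (18) shows that the growth exponent in (S), for $q=1$, is necessary for every collection of coordinate subspaces that contains $\{0\}$.

*Proof.* Fix $i$ with $d_i<\infty$. At every $s=xe_i$ the risk is at most $\Lambda=Kd_i+R$. Take $h\ge\sqrt{2(\Lambda+1)}$. Let $\psi(y)$ be the probability that $\hat s_i\ge h$ when $Y_i=y$ and the other coordinates are pure noise.

For $s=xe_i$ with $x\in[2h,3h]$, Chebyshev's inequality gives $\mathbb P(\hat s_i<h)+\mathbb P(|\varepsilon_i|\ge h)\le1/2$. Thus
$$\int_h^{4h}\psi(y)f(y-x)\,dy\ge\tfrac12 .$$
Integrating over $x\in[2h,3h]$ gives $\int_h^{4h}\psi\ge h/2$. Hence, at $s=0$,
$$\mathbb E[\hat s_i^2;\,h<Y_i\le4h]\ge\tfrac12h^3f(4h)\ge c\,\mathbb E[\varepsilon_1^2;\,4h<|\varepsilon_1|\le16h].$$
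Sum over $h=4^j\sqrt{2(\Lambda+1)}$ for $j\ge0$, and then over $i$. The risk at $s=0$ is at most $R$, so (17) follows.

For (18), let $y=32(Kd+R+1)$ and $h=2\sqrt y$. Mix the uniform law on $[-h,h]$, with weight $h^{-p}$, and the uniform law on $[-h_0,h_0]$, where
$$h_0^2=\frac{3-h^{2-p}}{1-h^{-p}}\le4 .$$
This law belongs to $\mathcal P_p$, has a density of the required form, and satisfies $L(y)\ge yh^{-p}/2$. Apply (17). ∎

The second lemma concerns many moderate errors. It adapts the sparse lower bound of [CCNT] to the regret.

**Lemma 6.** Let $1\le k\le n'\le n$ be integers, and let $d_0\ge0$. Suppose that, for $0\le j\le k$, any $j$ of the vectors $e_1,\dots,e_{n'}$ lie in a model of dimension at most $d_0+j(n'/k)^{2/p}$. Then every $(K,R)$-oracle over $\mathcal P_p$ satisfies
$$R+Kd_0\ge c_{p,K}\,k\,(n'/k)^{2/p}.$$

*Proof.* Put $\rho=(8K)^{-p/2}k/n'$ and $h=\rho^{-1/p}$, so that $h^2=8K(n'/k)^{2/p}$. Let $B_i,B_i'$ be i.i.d. symmetric variables in $\{0,\pm1\}$, nonzero with probability $\rho$. Let $\chi_i$ be independent random signs. Take
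$$\varepsilon_i=hB_i'+\sqrt{1-h^2\rho}\;\chi_i,\qquad s_i=hB_i1\{i\le n'\}.$$
The noise law belongs to $\mathcal P_p$ by Minkowski's inequality.

For $i\le n'$, exchangeability gives $\mathbb E[B_i\mid B_i+B_i',\chi_i]=(B_i+B_i')/2$. The coordinates are independent, so the Bayes risk of any estimator is at least
$$n'h^2\,\mathbb E(B_1-B_1')^2/4=n'\rho h^2/2 .$$

Let $N$ be the number of nonzero coordinates of $s$. By hypothesis,
$$\min_m\mathcal R_m\le d_0+\frac{Nh^2}{8K}+h^2(N-k)_+ .$$
We have $\mathbb EN=n'\rho$ and $\mathbb E(N-k)_+\le\mathbb E[N(N-1)]/k\le n'\rho/(8K)$. Averaging the oracle inequality over $s$ therefore gives $R+Kd_0\ge n'\rho h^2/4$, as claimed. ∎

## 7. Proofs of Theorems 3 and 4

### Theorem 3: upper bounds

The first line follows from Theorem 2(b) with $W=M$.

For the other two lines, use (12) and (13) with $w\equiv0$ and $\Gamma=\mathbb R^n$. Whenever $L(b)\le1/4$, the regret is at most
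$$\mathbb E\max_m(X_m'-V_m/16)+47nL(b).\tag{19}$$
For an admissible pair, (14) and Jensen's inequality bound the first term by $C\beta\log M$. By Lemma 3(i), the regret is then at most $C\Psi_p(n,\log M)$. By (2) and $\log M\le n$, this has the order of the third line.

For the second line, let $p<4$ and take $b=(4\tau)^{1/\alpha}n/M$. Then $\mathbb E\xi_1^4\le16\tau b^{1-\alpha}$, so $\operatorname{Var}X_m'\le Cb^{1-\alpha}V_m$. Since $(x-u)_+\le x^2/(4u)$ for $u>0$, and $X_m'=0$ when $V_m=0$, the quantity (19) is at most
$$C(Mb^{1-\alpha}+nb^{-\alpha})\le Cn(M/n)^\alpha .$$

### Theorem 3: lower bounds

Let $n'=n\wedge\big(1\vee\lfloor((M-1)/2)^{p/(p-2)}\rfloor\big)$. The first $n'$ coordinates can be split into at most $M-1$ groups, each of size at most $\lfloor (n')^{2/p}\rfloor$. Take as models the spans of these groups and $\{0\}$. Lemma 6 with $k=1$ and $d_0=0$ gives
$$\Delta_p(n,M)\ge c\min\{M^{2/(p-2)},n^{2/p}\}.$$
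This proves the first line. By (3), it also proves the third line when $M\le n$.

If $M>n$, let $k\in[1,n]$ be the largest integer with $\sum_{j\le k}\binom nj\le M$. Take all coordinate subspaces of dimension at most $k$. Lemma 6 gives $\Delta_p(n,M)\ge ck(n/k)^{2/p}$.

The maximality of $k$ and the bound $M\le2^n$ give $\log M\le2k\log(en/k)$. Taking $y=e(n/k)^{2/p}$ in (2) then shows that $\Psi_p(n,\log M)\le Ck(n/k)^{2/p}$. This completes the third line.

For the second line, split all $n$ coordinates into $M-1$ groups of size at most $3n/M$, and take their spans and $\{0\}$. By (18), every $(1,R)$-oracle satisfies $n\le CR(4n/M+R)^\alpha$. Hence
$$R\ge c\min\{n(M/n)^\alpha,n^{2/p}\}.$$
The first term is the smaller one when $M\le n^{1-2/p}$. ∎

### Theorem 4(a)

Here $d_i=i$. Letting $n\to\infty$ in (17) gives
$$R\ge c\,\mathbb E\big[\varepsilon_1^2\,\#\{i\ge1:32(Ki+R+1)<\varepsilon_1^2\}\big]\ge c\Big(\frac{\mathbb E\varepsilon_1^4/32-R-1}{K}-1\Big).$$
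Rearranging proves the claim. In particular, the fourth moment must be finite. ∎

### Theorem 4(b)

*Sufficiency.* Give the model indexed by $(d,J)$ the penalty $\lambda d$, with $\lambda\ge4$. Its dimension lies between $d$ and $2d$, so we may take $\theta=1$.

For $D\ge D_0=2\lambda$, put $u=D/\lambda$. The models with penalty at most $D$ lie in a space of dimension at most $u^a$, and there are at most $(u+1)(u^a+1)^{u^\nu}$ of them. Thus
$$T(D)\le2u^a,\qquad\log2W(D)\le Cu^\nu\log u .$$
Condition (S) holds with $q=1$ and $A=2$, because $p\ge2a+2$.

The assumption $p\ge2(a-\nu)/(1-\nu)$ is equivalent to $a-(1-\nu)\alpha\le1$. Taking $y=eu^{1-\nu}$ in (2) therefore gives
$$\Psi_p(T(D),\log2W(D))\le C\big(u+u^{a-(1-\nu)\alpha}\big)\le2CD/\lambda .$$
Here $C$ does not depend on $\lambda$ or $n$. So (E) holds for large $\lambda$, and Theorem 1 applies.

*Necessity.* Take $n=\lfloor d^a\rfloor$ and let $d\to\infty$. Every $e_i$ lies in a model of dimension at most $2d$, so (18) forces $a\le p/2-1$.

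Lemma 6, with $n'=n$, $k=\lfloor d^\nu\rfloor$ and $d_0=2d$, gives
$$R+2Kd\ge c\,d^{\,\nu+2(a-\nu)/p}.$$
This forces $p\ge2(a-\nu)/(1-\nu)$. ∎

## References

- [Ba] Y. Baraud, Model selection for regression on a fixed design, *Probab. Theory Related Fields* 117 (2000).
- [Be1] P. C. Bellec, Optimal bounds for aggregation of affine estimators, *Ann. Statist.* 46 (2018).
- [Be2] P. C. Bellec, Concentration of quadratic forms under a Bernstein moment assumption, arXiv:1901.08736.
- [BY] P. C. Bellec and D. Yang, The cost-free nature of optimally tuning Tikhonov regularizers and other ordered smoothers, arXiv:1905.12517.
- [CCNT] L. Comminges, O. Collier, M. Ndaoud and A. B. Tsybakov, Adaptive robust estimation in sparse vector model, *Ann. Statist.* 49 (2021).
- [DRZ] D. Dai, P. Rigollet and T. Zhang, Deviation optimal learning using greedy Q-aggregation, *Ann. Statist.* 40 (2012).
- [DS] A. S. Dalalyan and J. Salmon, Sharp oracle inequalities for aggregation of affine estimators, *Ann. Statist.* 40 (2012).
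- [EL] U. Einmahl and D. Li, Characterization of LIL behavior in Banach space, *Trans. Amer. Math. Soc.* 360 (2008).
- [G] X. Gendre, Model selection and estimation of a component in additive regression, arXiv:1209.6534.
- [LB] G. Leung and A. R. Barron, Information theory and mixing least-squares regressions, *IEEE Trans. Inform. Theory* 52 (2006).
- [P1] J. Peng, Mallows-type model averaging: non-asymptotic analysis and all-subset combination, arXiv:2505.02637.
- [P2] J. Peng, Optimal rates for aggregation of affine estimators, arXiv:2609.07166.
- [V] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
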